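\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CM}{\mathrm{CM}^{\Z}}
\newcommand{\sCM}{\underline{\mathrm{CM}}^{\Z}}
\newcommand{\Mod}{\mathrm{Mod}^{\Z}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Aut}{\operatorname{Aut}}
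\newcommand{\op}{^{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\cy}[1]{\langle #1\rangle}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\title{Classification of Gorenstein tiled orders by finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Liu showed that the stable category $\sCM A$ of an $\N$-graded Gorenstein tiled order $A$ is the perfect derived category of a finite poset $\V_A\op$, and they classified the orders with $|\V_A|\leq 3$. We prove that this poset determines the whole category of graded $A$-modules, and that it determines $A$ up to its size and an explicit finite datum. This classifies the orders with $\V_A\op\simeq P$ for every finite poset $P$. We also classify the orders with a given stable category whenever its Euler form is non-negative, and in particular those of finite Cohen--Macaulay type. Finally, we answer a question of Iyama and Liu on the hereditary case.
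\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tiled orders are a classical source of examples in the theory of Cohen--Macaulay modules, cf.\ \cite{ZK77,Sim92}. Let $k$ be a field and $R=k[x]$ with $\deg x=1$. Let $\I$ be a nonempty finite set and $d\colon\I\times\I\to\N$ a function which vanishes on the diagonal and satisfies the triangle inequality. It defines the $\N$-graded \emph{tiled order} $A=[Rx^{d(i,j)}]$ of \emph{size} $|\I|$. Gorenstein tiled orders have been studied through their exponent matrices $[d(i,j)]$ in \cite{RKKZ01,DKZZ05}, and those arising from graphs were characterized in \cite{CX26}.

Extending a result of Iyama, Kimura and Ueyama \cite{IKU24}, Iyama and Liu \cite{IL26} proved that for every $\N$-graded Gorenstein tiled order $A$, the stable category $\sCM A$ has a standard tilting object whose endomorphism algebra $\Gamma_A$ is the incidence algebra of a finite poset $\V_A\op$. They showed that the nonempty posets which occur are those with a maximum, and they raised the following problems, which they solved for $|P|\leq3$.

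\begin{question}[{\cite[Question 1.1 b), c)]{IL26}}]\label{q}
For a finite poset $P$, which basic $\N$-graded Gorenstein tiled orders $A$ satisfy
\begin{itemize}
\item[b)] $\Gamma_A\simeq kP$,
\item[c)] $\sCM A\simeq\per kP$?
\end{itemize}
\end{question}

Our main result reverses the passage from $A$ to $\V_A\op$ and settles part~b) for all $P$. In view of \cite{IL26}, we may assume that $P=Q^+$ is obtained by adding a maximum to a poset $Q$ with $N\geq1$ elements. For $p,q\in Q$, let $\eps(p,q)$ be $1$ if $p<q$, $-1$ if $p>q$, and $0$ otherwise. Put
\[
c(p,q,r)=\eps(p,q)+\eps(q,r)+\eps(r,p),\qquad \rho(p)=\sum_{r\in Q}\eps(r,p),
\]
and let $G(Q)\supseteq\Aut Q$ be the group of permutations of $Q$ which preserve $c$. Put $\delta(p,q)=1-\eps(p,q)$ for $p\neq q$ and $\delta(p,p)=2$. The \emph{repetitive poset} of $Q$ is
\[
\hQ=Q\times\Z,\qquad (p,l)<(q,m)\iff m-l\geq\delta(p,q).
\]
For $(g,n)\in G(Q)\times\Z$, put
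\begin{equation}\label{eq:h}
h(p)=\frac{n+\rho(p)-\rho(gp)}{N},\qquad \sigma_{g,n}(p,m)=(gp,m+h(p)).
\end{equation}
We call $(g,n)$ \emph{admissible} if $h(p)$ is an integer and $h(p)\geq\delta(p,gp)$ for all $p$. In this case, let $A(Q,g,n)$ be the tiled order given by
\[
\I=\{(p,m)\mid -h(p)\leq m<0\},\qquad d(u,v)=\min\{t\in\Z\mid v\leq\sigma_{g,n}^tu\}.
\]
If $Q$ has a minimum $q_0$, let $A'(Q,g,n)$ be given by the same formula for $d$, after replacing the element $\sigma_{g,n}^{-1}(q_0,1)$ of $\I$ by $(q_0,1)$.

\begin{thmx}[see Theorem~\ref{thm:classification} for details]\label{thm:A}
Let $Q$ be a finite poset with $N\geq1$ elements.
\begin{itemize}
\item[a)] Up to isomorphism, the basic $\N$-graded Gorenstein tiled orders $A$ with $\Gamma_A\simeq kQ^+$ are the orders $A(Q,g,n)$ and, if $Q$ has a minimum, $A'(Q,g,n)$, where $(g,n)$ is admissible. Their size is $n$.
\item[b)] The only isomorphisms between members of this list come from conjugating $g$ by $\Aut Q$.
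\item[c)] There is a homomorphism $\chi\colon G(Q)\to\Z/N$ such that, for $n>N$, the pair $(g,n)$ is admissible if and only if $n\equiv\chi(g)$.
\end{itemize}
\end{thmx}

As a consequence, the poset determines much more than the stable category. Write $Q_A$ for $\V_A\op$ with its maximum removed. Two finite posets are \emph{rotation equivalent} if some bijection between them preserves $c$.

\begin{thmx}[=Theorem~\ref{thm:covering}]\label{thm:B}
For basic $\N$-graded Gorenstein tiled orders $A$ and $B$ with $|\V_A|,|\V_B|\geq2$, the following are equivalent.
\begin{itemize}
\item[i)] The posets $Q_A$ and $Q_B$ are rotation equivalent.
\item[ii)] Some covering of $A$ is conjugate to some covering of $B$.
\item[iii)] The categories $\Mod A$ and $\Mod B$ are equivalent.
\item[iv)] The exact categories $\CM A$ and $\CM B$ are equivalent.
\end{itemize}
\end{thmx}

Part~c) of Question~\ref{q} thus reduces to deciding which of the finitely many posets $Q$ with $|P|-1$ elements make $kQ^+$ derived equivalent to $kP$. We do this whenever the Euler form is non-negative.

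\begin{thmx}[see Theorem~\ref{thm:table} and Corollary~\ref{cor:finite} for details]\label{thm:C}
Let $A$ be a basic $\N$-graded Gorenstein tiled order with $|\V_A|\geq2$. The Euler form of $\sCM A$ is non-negative if and only if $Q_A$ is rotation equivalent to an ordinal sum of antichains of cardinality at most $2$, or to one of $32$ exceptional posets. In this range, the Euler form determines $\sCM A$. The order $A$ has finite Cohen--Macaulay type if and only if the form is positive definite. There is one rotation class for each of the types $A_n$ and $D_n$, and there are $2$, $2$, $4$ classes for $E_6$, $E_7$, $E_8$.
\end{thmx}

For indefinite forms we obtain only the reduction above. What remains is the derived classification of posets with a maximum, which we do not solve. Corollary~\ref{cor:many} shows that a single stable category can arise from exponentially many rotation classes.

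Iyama and Liu also asked whether a hereditary $\Gamma_A$ must be of type $A$ once some $b$-invariant exceeds $2$ \cite[Question 5.7]{IL26}. The answer is negative, and the correct threshold is $3$.

\begin{propx}[see Proposition~\ref{prop:hereditary}]
If $\Gamma_A$ is nonzero, hereditary and not of type $A$, then all $b$-invariants of $A$ are at most $3$. This bound is attained.
\end{propx}

Several of our tools have earlier sources. The description of a tiled order by an infinite poset goes back to \cite{ZK77}. The poset $\hQ$ is modelled on the repetitive algebra of \cite{HW83}, and the order used to realize $Q^+$ in \cite[Theorem 4.5]{IL26} is $A(Q,1,2N)$. Rotation equivalence is the $(\min,\max)$-equivalence of Bondarenko \cite{Bon05}. It was studied independently by Pach, Pinsker, Pongr\'acz and Szab\'o \cite{PPPS13}, who proved that it is detected on three-element subsets. Non-negative posets of small corank have been enumerated, partly by computer, in \cite{BS05,BS19,GS12,GZ15}. The combinatorial part of Theorem~\ref{thm:C} overlaps with these works, although our proof does not use them. For other classes of algebras, derived equivalence is known to be governed by a non-negative Euler form \cite{BP99,Bru01}.

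\begin{notation}
Modules are right modules, and $kP$-modules are contravariant functors on $P$. Subposets carry the induced order. We write $\dn u=\{v\mid v\leq u\}$ and $\up u=\{v\mid v\geq u\}$, and similarly for subsets. The disjoint union of posets is $Y\sqcup Z$, and $Y\oplus Z$ is the ordinal sum with $Y$ below $Z$. The chain with $n$ elements is $A_n$, and the antichain with two elements is $\Omega$. From now on, an \emph{order} is a basic $\N$-graded tiled order, and isomorphisms of orders respect the grading.
\end{notation}

\section{Preliminaries}

\subsection{Gorenstein tiled orders}

We recall some facts from Sections 2.3 and 3 of \cite{IL26}. Basicness means that $d(i,j)+d(j,i)>0$ for $i\neq j$. An order $A$ is Gorenstein precisely when there is a permutation $\nu$ of $\I$ with
\[
d(\nu i,j)+d(j,i)=d(\nu i,i)\qquad(i,j\in\I).
\]
The integers $b_i=d(\nu i,i)$ are its \emph{$b$-invariants}. We say that $A$ is of the \emph{first kind} if all $b_i$ are positive, and of the \emph{second kind} otherwise. The poset $\V_A\subseteq\Z^{\I}$ consists of those vectors
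\[
(\max\{d(i,j)-a,0\})_{j\in\I}\qquad(i\in\I,\ a\geq1)
\]
which are not rows of the exponent matrix, ordered componentwise.

\begin{theorem}[{\cite[Theorem 4.1]{IL26}}]\label{thm:IL}
For a Gorenstein order $A$, we have $\Gamma_A\simeq k\V_A\op$ and a triangle equivalence $\sCM A\simeq\per k\V_A\op$.
\end{theorem}

A finite poset is recovered from the quiver of its incidence algebra. Hence $\Gamma_A\simeq kP$ means $\V_A\op\simeq P$.

Two orders are isomorphic if and only if their exponent matrices agree after relabelling. Indeed, $d(i,j)$ is the lowest degree in $e_iAe_j$, and a complete set of primitive orthogonal idempotents of $A_0$ is unique up to conjugation. Two orders are \emph{conjugate}, or graded Morita equivalent, if after relabelling we have $d'(i,j)=d(i,j)+l_i-l_j$ for some integers $l_i$. The \emph{covering} $A^{[m]}$ is the order indexed by $\I\times\{0,\dots,m-1\}$ whose exponent at $((i,s),(j,t))$ is $\lceil(d(i,j)+s-t)/m\rceil$. Neither conjugation nor covering changes $\Mod A$ up to equivalence.

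\subsection{Periodic posets}

A \emph{periodic poset} is a nonempty poset $X$ with an automorphism $\sigma$ such that $\sigma$ has finitely many orbits, $u<\sigma u$ for all $u$, and for all $u,v$ there is an integer $t$ with $v\leq\sigma^tu$. A \emph{triple} $(X,\sigma,L)$ is a periodic poset together with a lower set $\emptyset\neq L\neq X$. Every orbit meets both $L$ and its complement, so $L\setminus\sigma^{-1}L$ is a set of representatives of the orbits.

An order $A$ gives the triple $(\PP_A,\sigma_A,L_A)$, where $\PP_A=\I\times\Z$ and
\[
(j,a')\leq(i,a)\iff a-a'\geq d(i,j),\qquad \sigma_A(i,a)=(i,a+1),\qquad L_A=\I\times\Z_{\leq0}.
\]
The element $(i,a)$ stands for the indecomposable graded projective module $e_iA(a)$, and $u\leq v$ means that there is a nonzero morphism from $u$ to $v$.

A \emph{Nakayama map} of a poset $X$ is a bijection $\theta\colon X\to X$ such that
\begin{equation}\label{eq:N}
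v\leq\theta u\iff u\not\leq v\qquad(u,v\in X).
\end{equation}
It is unique if it exists, so it commutes with all isomorphisms. Applying \eqref{eq:N} twice shows that it is an automorphism. We often use \eqref{eq:N} in the form $v\not\leq u\iff\theta^{-1}u\leq v$.

\begin{lemma}\label{lem:dictionary}
\begin{itemize}
\item[a)] The above construction is a bijection between isomorphism classes of orders and isomorphism classes of triples.
\item[b)] Two orders are conjugate if and only if their periodic posets are isomorphic. The triple of $A^{[m]}$ is $(\PP_A,\sigma_A^m,L_A)$.
\item[c)] An order $A$ is Gorenstein if and only if $\PP_A$ has a Nakayama map. In this case, we have $\theta(i,a)=(\nu i,a+b_i-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Given a triple, put $\I=L\setminus\sigma^{-1}L$ and $d(i,j)=\min\{t\mid j\leq\sigma^ti\}$. If $j\leq\sigma^ti$ with $t<0$, then $\sigma j\leq i$, which contradicts $\sigma j\notin L$. So $d$ is well defined and non-negative. The poset axioms show that it defines an order, and $(i,a)\mapsto\sigma^ai$ identifies the triple of this order with the given one. Starting from an order, we clearly recover its exponent matrix.

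b) Conjugation amounts to changing the representatives of the orbits. For the covering, apply the formula in a) to $\sigma_A^m$ and the representatives $(i,-s)$, $0\leq s<m$.

c) We have $(i,a)\not\leq(j,e)$ if and only if $e\leq a+d(j,i)-1$, and $(j,e)\leq(i',a')$ if and only if $e\leq a'-d(i',j)$. So \eqref{eq:N} holds for $u=(i,a)$ and $\theta u=(i',a')$ exactly when $d(i',j)+d(j,i)=a'-a+1$ for all $j$. Since a Nakayama map commutes with $\sigma_A$, it induces a permutation of $\I$. The assertion follows.
\end{proof}

\section{Repetitive posets}

In this section, we determine all isomorphisms between repetitive posets. Throughout, $Q$ is a poset with $N\geq1$ elements.

\subsection{Isomorphisms}

\begin{lemma}\label{lem:hat}
The set $\hQ$ is a poset with Nakayama map $\theta(p,m)=(p,m+1)$.
\end{lemma}

\begin{proof}
The relation $<$ is irreflexive. Transitivity follows from the inequality $\delta(p,r)\leq\delta(p,q)+\delta(q,r)$, which needs proof only if the right side is $0$ or $1$. In the first case we have $p<q<r$. In the second case $r\leq p$ is impossible, so $\delta(p,r)\leq1$.

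Let $u=(p,l)$ and $v=(q,m)$. If $p\neq q$, then $u\leq v$ means $m-l\geq1-\eps(p,q)$, and $v\leq\theta u$ means $m-l\leq-\eps(p,q)$. If $p=q$, these conditions are $m-l\in\{0,2,3,\dots\}$ and $m-l\in\{1,-1,-2,\dots\}$. In both cases they are complementary.
\end{proof}

By transitivity, $c$ takes values in $\{-1,0,1\}$. By definition, we have
\begin{equation}\label{eq:sum}
\sum_{r\in Q}c(p,q,r)=N\eps(p,q)+\rho(p)-\rho(q).
\end{equation}

\begin{proposition}\label{prop:iso}
Let $Q'$ be another finite poset.
\begin{itemize}
\item[a)] If a bijection $g\colon Q\to Q'$ preserves $c$, then the class $\chi(g)$ of $\rho(gp)-\rho(p)$ modulo $N$ is independent of $p$.
\item[b)] The isomorphisms $\hQ\to\widehat{Q'}$ are exactly the maps $\sigma_{g,n}$ defined by \eqref{eq:h}, where $g$ is as in a) and $n\equiv\chi(g)$. They satisfy $\sum_ph(p)=n$ and
\begin{equation}\label{eq:cob}
\eps(gp,gq)-\eps(p,q)=h(p)-h(q).
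\end{equation}
\item[c)] We have $\sigma_{g,n}\sigma_{g',n'}=\sigma_{gg',n+n'}$. In particular, $\chi\colon G(Q)\to\Z/N$ is a homomorphism and $\Aut\hQ\simeq\{(g,n)\in G(Q)\times\Z\mid n\equiv\chi(g)\}$.
\end{itemize}
\end{proposition}

\begin{proof}
An isomorphism commutes with $\theta$, so it has the form $(p,m)\mapsto(gp,m+h(p))$ for a bijection $g$ and a function $h\colon Q\to\Z$. Such a map is an isomorphism if and only if $\delta(gp,gq)=\delta(p,q)+h(q)-h(p)$ for all $p,q$, which is \eqref{eq:cob}. This identity implies that $g$ preserves $c$. Summing it over $q$ gives \eqref{eq:h} with $n=\sum_qh(q)$.

Conversely, suppose that $g$ preserves $c$. By \eqref{eq:sum}, we have
\[
N\bigl(\eps(gp,gq)-\eps(p,q)\bigr)=\bigl(\rho(p)-\rho(gp)\bigr)-\bigl(\rho(q)-\rho(gq)\bigr).
\]
This proves a), and it shows that for $n\equiv\chi(g)$ the function $h$ in \eqref{eq:h} is integral and satisfies \eqref{eq:cob}. Part~c) holds because $\sum_ph(p)$ is additive under composition.
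\end{proof}

Put $L_Q=Q\times\Z_{<0}$. It is a lower set of $\hQ$.

\begin{lemma}\label{lem:admissible}
Let $g\in G(Q)$ and $n\equiv\chi(g)$. Then $(\hQ,\sigma_{g,n})$ is a periodic poset if and only if $(g,n)$ is admissible. In this case, $\sigma_{g,n}$ has $n$ orbits. If $n>N$, then $(g,n)$ is admissible.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_{g,n}$. Admissibility says that $u<\sigma u$ for all $u$. It implies $h\geq0$, and $h(p)>0$ for maximal $p$, so $n>0$. If $e$ is the order of $g$, then $\sigma^e=\sigma_{1,en}$ is a positive power of $\theta$. This gives the other axioms. The orbits are represented by the set
\[
L_Q\setminus\sigma^{-1}L_Q=\{(p,m)\mid-h(p)\leq m<0\},
\]
which has $n$ elements.

Now let $n>N$. If $gp=p$, then $h(p)=n/N>1$. If $q=gp\neq p$, then \eqref{eq:sum} gives
\[
N\bigl(h(p)+\eps(p,q)\bigr)=n+\sum_rc(p,q,r)>0.
\]
In both cases, we obtain $h(p)\geq\delta(p,gp)$.
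\end{proof}

\subsection{Rotations}\label{ss:rotations}

We write $Q\sim Q'$ for rotation equivalence. By Proposition~\ref{prop:iso}, it is equivalent to $\hQ\simeq\widehat{Q'}$. We call a subset of $Q$ \emph{null} if $c$ vanishes on it. A three-element subset is null if and only if it contains an even number of comparable pairs.

We recall the basic operation of \cite{PPPS13}. Let $D$ be a lower set of $Q$. \emph{Cutting at $D$} produces the subposet $((Q\setminus D)\times\{0\})\cup(D\times\{1\})$ of $\hQ$. In other words, the orders on $D$ and $Q\setminus D$ are kept, and an element $p\notin D$ is placed below an element $q\in D$ exactly when they were incomparable. There are no other relations. This adds $1$ to $\eps(p,q)$ for all $p\notin D$ and $q\in D$, so it preserves $c$. In particular, we have
\[
Y\oplus Z\sim Y\sqcup Z\sim Z\oplus Y.
\]
Cutting at the complement of $\up p$ makes $p$ minimal, and doing so a second time makes $p$ the minimum.

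\section{Gorenstein tiled orders with a given poset}

In this section, we reconstruct $\PP_A$ from $\V_A$ and deduce Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Let $Q$ be a nonempty finite poset.
\begin{itemize}
\item[a)] Up to isomorphism, the Gorenstein orders of the first kind with $\V_A\op\simeq Q^+$ are the orders $A(Q,g,n)$ with $(g,n)$ admissible. Those of the second kind exist only if $Q$ has a minimum, and then they are the orders $A'(Q,g,n)$. The size is $n$ in both cases.
\item[b)] Two of these orders, with parameters $(g,n)$ and $(g',n')$, are isomorphic if and only if they are of the same kind, $n=n'$, and $g'=fgf^{-1}$ for some $f\in\Aut Q$.
\item[c)] They are conjugate if and only if $n=n'$ and $g'=fgf^{-1}$ for some $f\in G(Q)$.
\end{itemize}
\end{theorem}

Together with Proposition~\ref{prop:iso} and Lemma~\ref{lem:admissible}, this gives Theorem~\ref{thm:A}. The proof rests on two lemmas. In both, $A$ is a Gorenstein order with triple $(X,\sigma,L)$.

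\begin{lemma}\label{lem:V}
\begin{itemize}
\item[a)] The order $A$ is of the first kind if and only if $L\subseteq\theta L$, and this holds if and only if $L$ has no maximum.
\item[b)] The poset $\V_A\op$ is isomorphic to $(\theta L\setminus L)^+$ if $A$ is of the first kind, and to $\theta L\setminus L$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:N}, an element $v$ is an upper bound of $L$ if and only if $\theta^{-1}v$ lies below no element of $L$. Thus
\begin{equation}\label{eq:upper}
L\subseteq\dn v\iff v\notin\theta L.
\end{equation}
So $L\setminus\theta L$ consists of the maximum of $L$ if there is one, and is empty otherwise. Since $\theta L=\{(\nu i,a)\mid a\leq b_i-1\}$, part~a) follows.

Send a vector $(v_j)\in\Z^{\I}$ to the subset $\{(j,a)\mid a\leq-v_j\}$ of $X$. This identifies $\V_A\op$ with the set of all $L\cap\dn v$ with $v\notin L$, ordered by inclusion, from which the sets $\dn(i,0)$ are removed.

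By \eqref{eq:upper}, we have $L\cap\dn v=L$ exactly when $v\notin\theta L$, and there are such $v$ outside $L$. Let $v,v'\in\theta L\setminus L$. If $v\not\leq v'$, then $\theta^{-1}v'$ belongs to $L\cap\dn v$ but not to $\dn v'$. Hence $L\cap\dn v\subseteq L\cap\dn v'$ if and only if $v\leq v'$. So before the removal, we have the poset $(\theta L\setminus L)^+$ with maximum $L$.

Suppose that $L\cap\dn v=\dn z$ with $v\notin L$. Then $v\not\leq z$, so $\theta^{-1}z\leq v$. As $\theta^{-1}z\not\leq z$, this forces $\theta^{-1}z\notin L$. Thus $z\in L\setminus\theta L$ and $\dn z=L$. Conversely, a maximum of $L$ has the form $(i,0)$. So only $L$ can be removed, and it is removed exactly when $A$ is of the second kind.
\end{proof}

If $Q$ has a minimum $q_0$, put $L'_Q=L_Q\cup\{(q_0,1)\}$. By the definition of $\hQ$, this is the lower set $\dn(q_0,1)$. Moreover, we have
\begin{equation}\label{eq:two}
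\theta L_Q\setminus L_Q=Q\times\{0\}\simeq Q,\qquad \theta L'_Q\setminus L'_Q=(Q\times\{0\})\cup\{(q_0,2)\}\simeq Q^+.
\end{equation}

\begin{lemma}\label{lem:structure}
Suppose that $|\V_A|\geq2$. Then $\V_A\op\simeq Q^+$ for a nonempty poset $Q$. If $A$ is of the first kind, then $(X,L)\simeq(\hQ,L_Q)$. Otherwise $Q$ has a minimum and $(X,L)\simeq(\hQ,L'_Q)$.
\end{lemma}

\begin{proof}
Let $A$ be of the first kind and put $Q=\theta L\setminus L$. By Lemma~\ref{lem:V}, we have $\V_A\op\simeq Q^+$ and $L\subsetneq\theta L$. In particular, $\theta$ has infinite order.

No lower set $\emptyset\neq J\neq X$ satisfies $\theta J=J$. Otherwise $\theta$ would permute the finite set $J\setminus\sigma^{-1}J$ of representatives of the $\sigma$-orbits, and so it would have finite order. Therefore the increasing sequence $(\theta^mL)_{m\in\Z}$ has union $X$ and empty intersection. It follows that $(q,m)\mapsto\theta^mq$ is a bijection $Q\times\Z\to X$ which sends $L_Q$ to $L$.

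Let $p,q\in Q$. For $m<0$, we have $p\not\leq\theta^mq$, because $\theta^mq\in L$ and $p\notin L$. By \eqref{eq:N}, the relation $p\leq\theta^mq$ is equivalent to $q\not\leq\theta^{1-m}p$. So it always holds for $m\geq2$, and for $m=1$ it holds if and only if $q\not\leq p$. These are precisely the relations of $\hQ$.

Now let $A$ be of the second kind, with $L=\dn z$. By \eqref{eq:N}, the poset $P=\theta L\setminus L$ is the interval $[\theta^{-1}z,\theta z]$. It has at least two elements, so $Q=P\setminus\{\theta z\}$ has the minimum $\theta^{-1}z$. Consider the lower set $M=L\setminus\{z\}$, which contains $\sigma^{-1}z$. Since $L\setminus\theta L=\{z\}$ and $\theta z\notin L$, we have $M\subseteq\theta M$ and $\theta M\setminus M=Q$. The first case, applied to $(X,\sigma,M)$, gives an isomorphism $(X,M)\simeq(\hQ,L_Q)$. It sends $z$ to $(q_0,1)$ and hence $L$ to $L'_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
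a) By Lemma~\ref{lem:structure}, Proposition~\ref{prop:iso} and Lemma~\ref{lem:admissible}, the triple of an order as in a) is isomorphic to $(\hQ,\sigma_{g,n},L_Q)$ or $(\hQ,\sigma_{g,n},L'_Q)$ with $(g,n)$ admissible. By the proof of part~a) of Lemma~\ref{lem:dictionary}, these are the triples of $A(Q,g,n)$ and $A'(Q,g,n)$, and the size is $n$. Conversely, these orders are Gorenstein by Lemmas~\ref{lem:dictionary} and~\ref{lem:hat}. They have the stated kind and poset by Lemma~\ref{lem:V} and \eqref{eq:two}.

b), c) The automorphism $\sigma_{f,m}$ conjugates $\sigma_{g,n}$ into $\sigma_{fgf^{-1},n}$, and every $f\in G(Q)$ occurs. This proves c). The automorphism $\sigma_{f,m}$ preserves $L_Q$ if and only if its function $h$ vanishes. By \eqref{eq:cob} and \eqref{eq:h}, this means that $f\in\Aut Q$ and $m=0$. Since $L_Q$ is obtained from $L'_Q$ by deleting the maximum, the same condition describes the automorphisms which preserve $L'_Q$. This proves b).
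\end{proof}

\begin{example}
Let $Q=A_N=\{1<\dots<N\}$. Then $G(Q)$ consists of the rotations $g_j\colon p\mapsto p+j$ modulo $N$, where $1\leq j\leq N$, and $\rho(p)=2p-N-1$. If $p+j\leq N$, then $h(p)=(n-2j)/N$ and $\delta(p,g_jp)=0$. Otherwise both numbers are larger by $2$. So the orders of either kind and of size $n$ with $\Gamma_A\simeq kA_{N+1}$ correspond bijectively to the solutions of
\[
n=2j+Nl,\qquad1\leq j\leq N,\quad l\geq0.
\]
For $N=2$, we recover types III--VI of \cite[Theorem 5.5]{IL26}.

Let $Q$ be an antichain with $N\geq2$ elements. Then $G(Q)=\Aut Q$ is the symmetric group, $\rho=0$, and the size is $n=mN$. For each $m\geq2$, the orders correspond to the partitions of $N$. For $m=1$, they correspond to the partitions with no part equal to $1$. For $N=2$, we recover types I and II of the same theorem.
\end{example}

\subsection{Common coverings}

\begin{theorem}\label{thm:covering}
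For Gorenstein orders $A$ and $B$ with $|\V_A|,|\V_B|\geq2$, conditions {\rm i)--iv)} of Theorem~\ref{thm:B} are equivalent. If $\V_A\simeq\V_B$ and the orders are of the same kind, then they have isomorphic coverings.
\end{theorem}

\begin{proof}
Assume i). By Lemma~\ref{lem:structure} and Proposition~\ref{prop:iso}, we may identify $\PP_A$ and $\PP_B$ with the same poset $\hQ$. Write $\sigma_A=\sigma_{g,n}$ and $\sigma_B=\sigma_{g',n'}$, and put $e=|G(Q)|$. Then
\[
\sigma_A^{en'}=\sigma_{1,enn'}=\sigma_B^{en},
\]
so $A^{[en']}$ and $B^{[en]}$ are conjugate by Lemma~\ref{lem:dictionary}. This is ii). Under the hypotheses of the last assertion, we can also arrange that $L_A=L_B$, and then these coverings are isomorphic.

Clearly ii) implies iii). An equivalence as in iii) preserves finitely generated modules, projectives and extension groups, so it gives iv). Finally, $\PP_A$ is determined by the indecomposable projective objects of $\CM A$ and the morphisms between them. Hence iv) implies $\widehat{Q_A}\simeq\widehat{Q_B}$, which is i).
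\end{proof}

\subsection{Hereditary endomorphism algebras}

\begin{proposition}\label{prop:hereditary}
Let $A$ be a Gorenstein order such that $\Gamma_A$ is nonzero, hereditary and not of type $A$. Then $|\V_A|-1$ divides the size of $A$, and all $b$-invariants are at most $3$. The value $3$ occurs.
\end{proposition}

\begin{proof}
By \cite[Corollary 4.6]{IL26}, the Hasse quiver of $\V_A\op$ is a tree with a unique sink. So $Q=Q_A$ is a forest, meaning that every $\up p$ is a chain, and it is not a disjoint union of at most two chains. It has no minimum, so $A\simeq A(Q,g,n)$. Recall that $\theta L_A\setminus L_A=\{(\nu i,a)\mid1\leq a\leq b_i-1\}$. If some $b_i$ is at least $4$, this set contains three consecutive elements of a $\sigma$-orbit, so $h(p)=h(gp)=0$ for some $p$. Then $2n=\rho(g^2p)-\rho(p)<2N$. It therefore suffices to show that $N$ divides $n$.

For this purpose, Proposition~\ref{prop:iso} allows us to replace $Q$ by a rotation equivalent forest. Suppose that some component of $Q$ contains all minimal elements but at most one. Then $Q=(Y\oplus C')\sqcup C$, where $Y$ is disconnected, $C'$ is a nonempty chain, and $C$ is a possibly empty chain. Cutting at $Y\cup C$ gives $Y\sqcup(C'\oplus C)$, which has at least three components. So we may assume that every component misses at least two of the minimal elements $p_1,\dots,p_l$.

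Suppose that a null subset $S$ contains elements $p<q$. As $Q$ is a forest, every other element of $S$ lies below $q$ and is incomparable with $p$. So $S$ consists of $q$ and an antichain below $q$, and $|S|\leq l-1$. Thus the null subsets with $l$ elements are the antichains with $l$ elements. These are the transversals of the chains $B_1,\dots,B_l$, where $B_i$ consists of the elements above $p_i$ and above no other $p_j$. It follows that $g$ permutes the chains $B_i$. It also preserves their orders, because $\eps(p,q)=c(p,q,r)$ for $p,q\in B_i$ and $r\in B_j$ with $j\neq i$. Hence $g$ permutes the elements $p_i$, and $h$ is constant on them by \eqref{eq:cob}. Summing \eqref{eq:h} over the $p_i$ gives $n=Nh(p_1)$.

For the last assertion, consider the exponent matrix
\[
\begin{bsmallmatrix}0&0&1\\3&0&1\\2&2&0\end{bsmallmatrix},
\]
which belongs to the family in \cite[Lemma 5.9]{IL26}. Its $b$-invariants are $3$, $2$, $1$. The poset $\V_A$ consists of $(0,0,0)$, $(1,0,0)$, $(2,0,0)$ and $(1,1,0)$, and its Hasse quiver is of type $D_4$.
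\end{proof}

\section{Gorenstein tiled orders with a given stable category}

In this section, we answer part~c) of Question~\ref{q} for all posets with non-negative Euler form.

\subsection{The list}

Write $Q\approx Q'$ if $kQ^+$ and $kQ'^+$ are derived equivalent. By Theorems~\ref{thm:IL}, \ref{thm:classification} and~\ref{thm:covering}, the relation $Q\sim Q'$ implies $Q\approx Q'$. In the basis of indecomposable projectives, the Euler form of $\per kQ^+$ is
\[
\varphi_Q(z)=\sum_{p\leq q\text{ in }Q^+}z_pz_q.
\]
We call $Q$ \emph{non-negative} if this form is positive semidefinite. This property is invariant under $\approx$ and passes to subposets. We need three families of posets.

A \emph{semichain of type $(s,t)$} is an ordinal sum of $s$ copies of $\Omega$ and $t$ copies of $A_1$, in any order. Let $S_{s,t}$ be the ordinal sum of $s$ copies of $\Omega$ followed by $A_{t+1}$.

For a word $w=w_1\cdots w_N$ in two letters $\la<\lb$, let $Q_w$ be the set $\{1,\dots,N\}$ with $i\prec j$ if and only if $i<j$ and $w_i\leq w_j$. For odd $r$ and positive integers $m_1,\dots,m_r$, put
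\[
\cy{m_1\cdots m_r}=Q_w,\qquad w=\la^{m_1}\lb^{m_2}\cdots\la^{m_r}.
\]

Let $m_{ij}\geq0$ be given for the two-element subsets $\{i,j\}$ of $\{1,2,3,4\}$. Start with the antichain $\{1,2,3,4\}$, and for each $\{i,j\}$ add a chain with $m_{ij}$ elements above $i$ and $j$. We denote the resulting poset by $[m_{12}m_{34}|m_{13}m_{24}|m_{14}m_{23}]$, and we omit the last pair if it is $00$.

In the following table, $E_n$ and $\widetilde E_n$ are oriented towards the branch vertex. In the second row, we assume that $s\geq1$ and $(s,t)\neq(1,0)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|}\hline
P_0&Q\\\hline
A_{N+1}&A_N\\
S_{s,t}&\text{semichains of type $(s,t)$, up to cyclic permutation of summands}\\\hline
E_6&\cy{122},\ \cy{11111}\\
E_7&\cy{123},\ \cy{21111}\\
E_8&\cy{124},\ \cy{31111},\ \cy{21211},\ \cy{1111111}\\\hline
\widetilde E_6&\cy{222},\ [10|10]\\
\widetilde E_7&\cy{133},\ \cy{22111},\ [10|20],\ [10|11]\\
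\widetilde E_8&\cy{125},\ \cy{41111},\ \cy{31211},\ \cy{21311},\ \cy{22121},\ \cy{2111111},\\
&[10|30],\ [10|21]\\\hline
A_2\times A_2\times A_2&[10|10|10]\\
A_3\times A_3&[20|20],\ [20|11],\ [11|11]\\
A_2\times A_5&\cy{22131},\ \cy{2121111},\ \cy{111111111},\ [10|40],\ [10|31],\ [10|22]\\\hline
\end{array}
\]
Note that $S_{1,t}$ is a tree of type $D_{t+3}$. Moreover, $S_{2,t}$ is derived equivalent to the tree $(\Omega\sqcup(\Omega\oplus A_t))^+$ of type $\widetilde D_{t+4}$.

\begin{theorem}\label{thm:table}
\begin{itemize}
\item[a)] A nonempty finite poset is non-negative if and only if it is rotation equivalent to a poset $Q$ in the table. This entry of the table is unique.
\item[b)] In each row, $kQ^+$ is derived equivalent to $kP_0$. Different rows have inequivalent Euler forms.
\item[c)] Let $P$ be a finite poset with $|P|\geq2$ and non-negative Euler form. If $kP$ is derived equivalent to $kP_0$ for some row, then the Gorenstein orders with $\sCM A\simeq\per kP$ are the orders of Theorem~\ref{thm:classification} for the posets rotation equivalent to an entry of that row. Otherwise there are no such orders.
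\end{itemize}
\end{theorem}

Part~c) follows from a), b) and Theorem~\ref{thm:IL}. To prove a) and b), we distinguish whether or not there is a null subset with four elements. The derived equivalences come from the following instance of the tilting procedure of \cite{APR79}, which is close to the reflections in \cite{Lad07}.

\begin{lemma}\label{lem:move}
Let $m$ be a minimal element of $Q$ with exactly two upper covers $p$ and $q$, and suppose that $\dn p\cap\dn q=\{m\}$. Let $Q'$ be obtained by deleting $m$ and adding an element which lies above $p$ and $q$ and below all their common upper bounds. Then $Q\approx Q'$.
\end{lemma}

\begin{proof}
For a lower set $D$ of $Q^+$, let $k_D$ be the submodule of the constant module supported on $D$. The modules $k_{\dn r}$ are the indecomposable projectives. If $D$ is connected, then $\operatorname{Hom}(k_D,k_{D'})$ is spanned by the inclusion when $D\subseteq D'$ and vanishes otherwise.

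For $D=\dn p\cup\dn q$, we have the projective resolution
\[
0\to k_{\dn m}\to k_{\dn p}\oplus k_{\dn q}\to k_D\to0.
\]
Put $T=k_D\oplus\bigoplus_{r\neq m}k_{\dn r}$. Every $r>m$ satisfies $r\geq p$ or $r\geq q$, so every morphism $k_{\dn m}\to T$ extends to the middle term. Hence $\operatorname{Ext}^1(T,T)=0$, and $T$ is a tilting module. By the description of morphisms above, its endomorphism algebra is $kQ'^+$.
\end{proof}

\subsection{Posets without a null subset of cardinality four}

Let $\bar w$ be the word obtained from $w$ by exchanging the two letters. We call two nonempty words \emph{equivalent} if they are related by moving the first letter to the end and changing it into the other letter, possibly several times. The words equivalent to $w$ are the factors of length $N$ of the cyclic word $w\bar w$. The runs of this cyclic word have lengths $m_1,\dots,m_r,m_1,\dots,m_r$ with $r$ odd. So the classes of words correspond to the cyclic sequences $(m_1,\dots,m_r)$ of odd length.

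For $i<j<l$ in $Q_w$, we have $c(i,j,l)=0$ if $w_iw_jw_l$ is $\la\lb\la$ or $\lb\la\lb$, and $c(i,j,l)=1$ otherwise. Consequently, equivalent words give rotation equivalent posets, and $Q_w$ has no null subset with four elements.

\begin{lemma}\label{lem:words}
\begin{itemize}
\item[a)] A nonempty finite poset with no null subset of cardinality four is rotation equivalent to some $\cy{m_1\cdots m_r}$.
\item[b)] If $w$ has $r\geq5$ and $Q_w\sim Q_{w'}$, then $w$ and $w'$ are equivalent.
\item[c)] For $r\geq5$, we have
\begin{equation}\label{eq:rule}
\cy{i,j,1,1,l,\dots}\approx\cy{i+1,1,j+l,\dots},
\end{equation}
where the omitted entries are unchanged.
\end{itemize}
\end{lemma}

\begin{proof}
a) By Section~\ref{ss:rotations}, we may assume that the poset has a minimum. Then it contains neither an antichain with three elements nor $\Omega\oplus\Omega$. We show by induction that every finite poset $Y$ with these two properties is some $Q_w$. If $Y$ has a minimum or a maximum, we use $A_1\oplus Q_w=Q_{\la w}$ and $Q_w\oplus A_1=Q_{w\lb}$.

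Otherwise, by Dilworth's theorem, $Y$ is partitioned into two chains with incomparable minima and incomparable maxima. If each chain had an element below an element of the other, these four extremal elements would form $\Omega\oplus\Omega$. So one chain is a lower set. Label its elements by $\la$ and the others by $\lb$. Merge the chains so that an element labelled $\la$ precedes one labelled $\lb$ exactly when it is smaller in $Y$. This gives the required word.

b) Let $f\colon Q_w\to Q_{w'}$ be a bijection preserving $c$. After passing to equivalent words, we may assume that $f(1)=1$ and that both words begin with $\la$. Then $1$ is the minimum and $\eps(p,q)=c(1,p,q)$ for $p,q\neq1$. So $f$ is an isomorphism of posets.

Write $w=\la^iu\lb^j$, where $u$ begins with $\lb$ and ends with $\la$. The positions in $u$ are the elements which are incomparable with some element. Their incomparability graph is connected and bipartite, and its parts are given by the letters. Since $r\geq5$, some $\la$ precedes some $\lb$ in $u$. So the letter $\la$ marks the unique part which has an element below an element of the other part. Thus the poset determines the letters of $u$, their order, and the numbers $i$ and $j$. Therefore $w=w'$.

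c) Lemma~\ref{lem:move}, applied to the minimum of $Q_{\la\lb\la w}$, gives $Q_{\la\lb\la w}\approx Q_{\lb\la\lb w}$. By passing to equivalent words, we may use this braid relation at any position. It transforms $\la^i\lb^j\la\lb\la^l$ into $\la^{i+1}\lb\la^{j+l}$.
\end{proof}

\begin{lemma}\label{lem:three}
A non-negative poset $\cy{m_1\cdots m_r}$ is rotation equivalent to a chain, to a semichain with $s=1$, or to one of the posets $\cy{\cdots}$ in the table. The latter satisfy the first assertion of Theorem~\ref{thm:table}~b).
\end{lemma}

\begin{proof}
We permute the entries cyclically without comment. Lowering an entry gives a subposet. For $r=1$, we have a chain. For $r=3$, we have $\cy{m_1m_2m_3}\sim A_{m_1}\sqcup A_{m_2}\sqcup A_{m_3}$, and adding a maximum gives a tree with three arms. Its form is non-negative exactly when it is Dynkin or Euclidean. This gives $\cy{1,1,t}\sim\Omega\oplus A_t$ and the six entries with $r=3$.

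Let $r=5$, and suppose first that two adjacent entries equal $1$. By \eqref{eq:rule}, the poset $\cy{i,j,1,1,l}$ is non-negative if and only if $\{i+1,j+l\}$ is $\{2,2\}$, $\{2,3\}$, $\{2,4\}$, $\{3,3\}$ or $\{2,5\}$. The solutions are
\begin{gather*}
\cy{11111}\ (E_6),\qquad\cy{21111}\ (E_7),\qquad\cy{31111},\ \cy{21211}\ (E_8),\\
\cy{22111}\ (\widetilde E_7),\qquad\cy{41111},\ \cy{31211},\ \cy{21311}\ (\widetilde E_8).
\end{gather*}
If no two adjacent entries equal $1$, we may assume that the sequence is entrywise at least $22121$. By the previous case, none of $\cy{32111}$, $\cy{23111}$, $\cy{22211}$, $\cy{22112}$ and $\cy{21141}$ is non-negative. This leaves $\cy{22121}$ and $\cy{22131}$.

Let $r=7$. By \eqref{eq:rule}, we have
\[
\cy{3111111}\approx\cy{41211},\quad\cy{2211111}\approx\cy{31311},\quad\cy{1211211}\approx\cy{21411},
\]
and none of these is non-negative. So all entries are at most $2$, and any two entries equal to $2$ have cyclic distance two. This leaves $\cy{1111111}$, $\cy{2111111}$ and $\cy{2121111}$.

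If $r\geq9$, then the poset is $\cy{111111111}$ or it has a subposet rotation equivalent to $\cy{211111111}$. The latter is not non-negative, since $\cy{211111111}\approx\cy{3121111}$.

The remaining entries are placed in their rows by the following instances of \eqref{eq:rule}:
\begin{gather*}
\cy{1111111}\approx\cy{21211},\qquad\cy{31211}\approx\cy{2111111}\sim\cy{1111112}\approx\cy{21212}\sim\cy{22121},\\
\cy{111111111}\approx\cy{2121111}\sim\cy{1111212}\approx\cy{21312}\sim\cy{22131}.
\end{gather*}
Finally, we have $\cy{111111111}^+=Q_{(\la\lb)^5}=A_2\times A_5$.
\end{proof}

\subsection{Posets with a null subset of cardinality four}

The next argument is similar in spirit to the pillar method of Lemmens and Seidel \cite{LS73}.

\begin{lemma}\label{lem:four}
A non-negative poset with a null subset of cardinality four is rotation equivalent to a semichain with $s\geq2$ or to one of the posets $[\cdots]$ in the table. The latter are non-negative and satisfy the first assertion of Theorem~\ref{thm:table}~b). In the last three rows, their forms have corank $2$.
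\end{lemma}

\begin{proof}
Let $S$ be a four-element antichain in a non-negative poset $Q$. The vector with value $1$ on $S$, value $-2$ at the maximum of $Q^+$, and value $0$ elsewhere is a zero of $\varphi_Q$. So it lies in the radical, which means:
\begin{itemize}
\item[$(*)$] every element of $Q\setminus S$ is comparable with exactly two elements of $S$.
\end{itemize}

Now let $S=\{1,2,3,4\}$ be null. By Section~\ref{ss:rotations}, we may assume that $1$ is isolated, and then $S$ is an antichain. After cutting at the complement of $\up S$, all elements of $S$ are minimal. By $(*)$, the set $Q\setminus S$ is partitioned into the sets $Y_{ij}$ of elements above $i$ and $j$. Elements of different $Y_{ij}$ are incomparable. We regard the index pairs as the edges of the complete graph on $S$.

Suppose that no two adjacent edges carry nonempty sets. After renumbering, we have
\[
Q=(\Omega\oplus Y_{12})\sqcup(\Omega\oplus Y_{34})\sim\Omega\oplus Y_{12}\oplus\Omega\oplus Y_{34}.
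\]
If $y\in Y_{12}$ were incomparable with two elements $y',y''\in Y_{12}$, then $y''$ would violate $(*)$ for the antichain $\{y,y',3,4\}$. So $Y_{12}$ is a semichain, and likewise $Y_{34}$.

Otherwise every edge is adjacent to an edge carrying a nonempty set. If $y,y'\in Y_{12}$ were incomparable, then an element of $Y_{13}$ would violate $(*)$ for $\{y,y',3,4\}$. By symmetry, all $Y_{ij}$ are chains, so $Q=[m_{12}m_{34}|m_{13}m_{24}|m_{14}m_{23}]$. Let $z_0$ be the coordinate at the maximum and put $Z_{ij}=\sum_{y\in Y_{ij}}z_y$. Completing squares gives
\[
\varphi_Q=\sum_{i=1}^4\Bigl(z_i+\frac12z_0+\frac12\sum_{j\neq i}Z_{ij}\Bigr)^2+\frac12\Bigl(\sum_{y\in Q\setminus S}z_y^2-\sum_{\{e,f\}}Z_eZ_f\Bigr),
\]
where $\{e,f\}$ runs over the pairs of adjacent edges. The last bracket is the Tits form of the complete tripartite graph whose parts have cardinalities
\[
\alpha=m_{12}+m_{34},\qquad\beta=m_{13}+m_{24},\qquad\gamma=m_{14}+m_{23}.
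\]
This graph is connected. It is Dynkin exactly when $(\alpha,\beta,\gamma)$ is a permutation of $(1,1,0)$, $(1,2,0)$ or $(1,3,0)$. It is Euclidean exactly for the permutations of $(1,4,0)$, $(2,2,0)$ and $(1,1,1)$, and then $\varphi_Q$ has corank $2$.

Renumbering $S$ permutes the three pairs in the symbol arbitrarily, and it can reverse any two of them simultaneously. So we obtain the posets in the table together with $[01|01|01]$. Cutting the latter at $\{2,3,4\}$ gives $[10|10|10]$.

We next show that the derived equivalence class depends only on $(\alpha,\beta,\gamma)$. Let $y$ be the maximum of a nonempty $Y_{34}$. After cutting at $Q\setminus\{y\}$, the element $y$ is minimal with upper covers $1$ and $2$. Lemma~\ref{lem:move} replaces it by a new minimum of $Y_{12}$. So we can transfer elements between opposite edges.

It remains to identify one poset in each row. Apply Lemma~\ref{lem:move} to the element $1$ of $[10|\beta0]$. The result is $A_1\sqcup Q_w\sim Q_{\la w}$ with $w=\lb^2\la^2\lb\la^{\beta-1}$. For $\beta=1,2,3,4$, this is rotation equivalent to $\cy{222}$, $\cy{22111}$, $\cy{22121}$ and $\cy{22131}$, respectively, so Lemma~\ref{lem:three} applies.

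If we remove the maximum of $A_2\times A_2\times A_2$ and cut at the minimum, we obtain $[01|01|01]$. If we remove the maximum of $A_3\times A_3$, cut at the minimum, and then cut at its two former upper covers, we obtain $[11|11]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
We first treat semichains. A cyclic permutation of the summands is a rotation equivalence, and Lemma~\ref{lem:move} gives $A_1\oplus\Omega\oplus Y\approx\Omega\oplus A_1\oplus Y$. So $kQ^+$ is derived equivalent to $kS_{s,t}$ for every semichain $Q$ of type $(s,t)$. We have
\[
2\varphi_Q=\Bigl(\sum_{p\in Q^+}z_p\Bigr)^2+\sum_{\{p\}}z_p^2+\sum_{\{p,q\}}(z_p-z_q)^2,
\]
where the last two sums run over the summands of $Q^+$ with one and two elements. Thus $Q$ is non-negative. For $s\geq1$, the form has corank $s-1$, and the quotient by its radical is the root lattice $D_{s+t+2}$.

Together with Lemmas~\ref{lem:words}--\ref{lem:four}, this shows that the table is complete, that its entries are non-negative, and that each entry is derived equivalent to $P_0$ after adding a maximum. Here we use $\Omega\sim A_2$ to omit the type $(1,0)$.

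The rows are distinguished by the corank and the quotient lattice. This is clear for all but the last three. Those have corank $2$ and $8$, $9$, $10$ variables, respectively. They contain the subposet $[10|10]$, so their quotient lattices contain $E_6$ and are not of type $D$. This proves b).

For uniqueness, it now suffices to compare entries of the same row. In a semichain with at least three summands, the summands $\Omega$ are the pairs $\{p,q\}$ with $c(p,q,r)=0$ for all $r$, and $c$ determines the cyclic order of the summands. With at most two summands there is nothing to prove. The posets $\cy{\cdots}$ are distinguished from each other by part~b) of Lemma~\ref{lem:words}. They are distinguished from the posets $[\cdots]$ by the absence of a null subset with four elements. Finally, the number of null three-element subsets of $[m_{12}m_{34}|m_{13}m_{24}]$ is
\[
4+2(\alpha+\beta)+2\alpha\beta+(m_{12}m_{34}\beta+m_{13}m_{24}\alpha),
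\]
where the four terms count those with $3$, $2$, $1$, $0$ elements in $\{1,2,3,4\}$. These numbers are distinct within each row.
\end{proof}

\subsection{Consequences}

We use the following criterion \cite{ZK77,Sim92}, recalled in \cite[Section 1]{IL26}. An order $A$ has finite Cohen--Macaulay type if and only if $\PP_A$ contains none of Kleiner's five critical posets \cite{Kle72}. These are the disjoint unions of chains of cardinalities $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$ and $(1,2,5)$, and the poset $A_4\sqcup Q_{\lb\la\lb\la}$. They are rotation equivalent to $\Omega\oplus\Omega$, $\cy{222}$, $\cy{133}$, $\cy{125}$ and $\cy{41111}$, respectively. The relation between these posets and positivity under rotations goes back to \cite{BS05}.

\begin{corollary}\label{cor:finite}
A Gorenstein order $A$ with $|\V_A|\geq2$ has finite Cohen--Macaulay type if and only if $\varphi_{Q_A}$ is positive definite. Equivalently, $Q_A$ is rotation equivalent to a chain, to some $\Omega\oplus A_t$, or to one of the eight posets in the rows $E_6$, $E_7$ and $E_8$.
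\end{corollary}

\begin{proof}
The last two conditions are equivalent by Theorem~\ref{thm:table}. Suppose that $\PP_A$ contains a critical poset $Z$. If $z'\leq\theta^{-1}z$ for some $z,z'\in Z$, then \eqref{eq:N} gives $Z\subseteq\dn z\cup\up z'$, which holds for no critical poset. So the lower set $L=\PP_A\setminus\up Z$ satisfies $Z\subseteq\theta L\setminus L$. If $L$ had a maximum, then $Z$ would have a minimum by \eqref{eq:N}. Hence Lemma~\ref{lem:structure} applies to $(\PP_A,\sigma_A,L)$ and gives $Q_A\sim\theta L\setminus L$. As $\varphi_Z$ is not positive definite, neither is $\varphi_{Q_A}$.

Conversely, suppose that $Q_A$ is not in the list. Any poset rotation equivalent to a subposet of $Q_A$ embeds in $\widehat{Q_A}\simeq\PP_A$, so we may argue up to rotation. If $Q_A$ has a null subset with four elements, we are done. Otherwise $Q_A\sim\cy{m_1\cdots m_r}$ with $r\geq3$. For $r=3$, it contains $\cy{222}$, $\cy{133}$ or $\cy{125}$. For $r=5$, it contains $\cy{41111}$, $\cy{22111}$, $\cy{31211}$ or $\cy{21311}$. For $r\geq7$, it contains $\cy{2111111}$. Deleting a run of length one merges its two neighbours. Hence $\cy{2111111}$ contains $\cy{22111}$, which contains $\cy{222}$, and both $\cy{31211}$ and $\cy{21311}$ contain $\cy{133}$.
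\end{proof}

We conclude by comparing stable equivalence with the conditions of Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:many}
\begin{itemize}
\item[a)] Let $A$ and $B$ be Gorenstein orders with $\sCM A\simeq\sCM B$. If $2\leq|\V_A|\leq5$, then $A$ and $B$ have conjugate coverings. This fails for $|\V_A|=6$.
\item[b)] For each $j\geq2$, there are at least $2^j/(6j)$ Gorenstein orders with $|\V_A|=3j+1$ whose stable categories are triangle equivalent, but no two of which have conjugate coverings.
\end{itemize}
\end{corollary}

\begin{proof}
a) By Lemma~\ref{lem:words}, a nonempty poset with at most four elements is rotation equivalent to a chain, $\cy{111}$, $\cy{112}$ or $\Omega\oplus\Omega$. Each of the corresponding rows has a single entry, whereas the row $E_6$ has two. Now apply Theorems~\ref{thm:table} and~\ref{thm:covering}.

b) Consider the $2^j$ products of $j$ factors, each equal to $\la\lb\la$ or $\lb\la\lb$. By the proof of part~c) of Lemma~\ref{lem:words}, their posets are all related by $\approx$. Each word has at least $2j+1$ runs, so it has $r\geq5$. By part~b) of the same lemma, a rotation class contains at most $6j$ of them. The assertion follows from Theorems~\ref{thm:IL}, \ref{thm:classification} and~\ref{thm:covering}.
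\end{proof}

\end{document}
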